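\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ball}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openquestion}{Open question}

\title[Upper bounds on the chromatic number in all dimensions]{Upper bounds on the chromatic number of $\E^n$ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chi(\E^n)$ be the chromatic number of the unit distance graph on $\E^n$. We prove that $\chi(\E^n)\le 35n(3\sqrt3/2)^n$, which removes the logarithm from the best known general bound, and that $\chi(\E^n)\le 3^n$ for every $n$. Explicit colorings built on non-lattice point sets give $\chi(\E^{10})\le 21609$, $\chi(\E^{11})\le 96040$, $\chi(\E^{12})\le 405769$, and new bounds for $25\le n\le 28$. We also show that colorings by separated tiles need at least $(1+\sqrt2)^n/(n+1)$ colors, and that they cannot lower the base $3\sqrt3/2$ unless the classical lower bound on kissing numbers can be improved exponentially.
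\end{abstract}

\maketitle

\section{Introduction}

The chromatic number $\chi(\E^n)$ is the minimal size of a partition of the Euclidean space $\E^n$ into sets, called colors, none of which contains two points at distance one. Its value is unknown for every $n\ge2$. In this paper we improve the known upper bounds in seven small dimensions and in every dimension $n\ge 39$.

Larman and Rogers~\cite{LR} proved in 1972 that $\chi(\E^n)\le(3+o(1))^n$. Recently Hoffman~\cite{Hof} lowered the base to
\[
\gamma:=3\sqrt3/2=2.598\ldots
\]
(we quote his result from~\cite{Dav}). The best estimates known to us are
\begin{equation}\label{eqn:known}
(2+o(1))^n\le\chi(\E^n)\le 41\,n\log n\cdot\gamma^n,
\end{equation}
both due to Davies, in~\cite{DavLow} and~\cite{Dav} respectively.

Low dimensions were studied by Arman, Bondarenko, Prymak and Radchenko~\cite{ABPR}. Using sublattice colorings, they showed that $\chi(\E^n)\le 7^{n/2}$ for $n\in\{2,4,6,8,24\}$ and $\chi(\E^n)\le3^n$ for $n\le38$ and $n=48,49$, and they gave computer assisted bounds for $n=5,7,9$. Ivanov and Glushkova~\cite{IG} then obtained the bounds $43$, $132$, $1029$, $7203$, $45619$ for $n=4,5,7,9,10$, and the bounds $4\cdot7^{12}$, $19\cdot 7^{12}$ for $n=25,26$. They also reported, without claiming a proof, a numerical candidate with $28812$ colors for $n=10$.

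The factor $n\log n$ in~\eqref{eqn:known} is the usual cost of covering the space by random translates of one color class, as in Rogers' covering theorem~\cite{Rog}. We stop this covering after $O(n\gamma^n)$ translates. What is left is so sparse that it can be colored using balls of diameter larger than one, which are much more economical. This leads to our main result.

\begin{theorem}\label{thm:main}
$\chi(\E^n)\le 35\,n\,\gamma^n$ for every $n\ge2$.
\end{theorem}

The upper bound in~\eqref{eqn:known} drops below $3^n$ only at $n=65$. A sharper count for moderate $n$, together with a gluing of the Leech lattice to its own sections, fills the dimensions left open between this and~\cite{ABPR}.

\begin{theorem}\label{thm:3n}
$\chi(\E^n)\le 3^n$ for every $n\ge1$.
\end{theorem}

In low dimensions we extend the sublattice schemes of~\cite{ABPR} to point sets which need not be lattices, and apply them to stacks of translates of $E_8$ or of the Leech lattice.

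\begin{theorem}\label{thm:low}
We have $\chi(\E^{10})\le 9\cdot7^4$, $\chi(\E^{11})\le40\cdot7^4$, $\chi(\E^{12})\le169\cdot7^4$, and
\[
\chi(\E^{25})\le3\cdot7^{12},\quad \chi(\E^{26})\le13\cdot7^{12},\quad \chi(\E^{27})\le64\cdot7^{12},\quad \chi(\E^{28})\le256\cdot7^{12}.
\]
\end{theorem}

In view of~\eqref{eqn:known}, one would most like to lower the base $\gamma$, ideally to $2$. We do not achieve this, but we identify an obstruction. The colorings in~\cite{ABPR,Dav,IG} and in this paper are all \emph{tile colorings}: each color splits into tiles, with distances less than one inside a tile and greater than one between tiles. Let $\chi_t(\E^n)$ be the least number of colors in such a coloring, and let $\tau_n$ be the kissing number of $\E^n$.

\begin{theorem}\label{thm:tile}
For every $n\ge2$,
\[
\max\left\{\frac{(1+\sqrt2)^n}{n+1},\ \frac{3^n}{\tau_n}\right\}\le\chi_t(\E^n)\le 35\,n\,\gamma^n .
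\]
\end{theorem}

So the bound $(2+o(1))^n$ is false for tile colorings. Moreover, $3/\gamma=2/\sqrt3$ is exactly the base in the Chabauty--Shannon--Wyner bound $\tau_n\ge(2/\sqrt3+o(1))^n$ (see~\cite[Ch.~1]{CS}), of which no exponential improvement is known. If that bound is exponentially sharp, then $\chi_t(\E^n)=(\gamma+o(1))^n$.

Table~\ref{tbl:bounds} compares our bounds with the earlier ones. None of our arguments requires a new computer calculation.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$n$ & previous bound & new bound & proved in\\
\hline
$10$ & $45619$ \cite{IG} & $21609$ & Theorem~\ref{thm:low}\\
$11$ & $177147$ \cite{ABPR} & $96040$ & Theorem~\ref{thm:low}\\
$12$ & $531441$ \cite{ABPR} & $405769$ & Theorem~\ref{thm:low}\\
\hline
$25$ & $4\cdot7^{12}$ \cite{IG} & $3\cdot7^{12}$ & Theorem~\ref{thm:low}\\
$26$ & $19\cdot7^{12}$ \cite{IG} & $13\cdot7^{12}$ & Theorem~\ref{thm:low}\\
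$27$ & $3^{27}\approx551\cdot7^{12}$ \cite{ABPR} & $64\cdot7^{12}$ & Theorem~\ref{thm:low}\\
$28$ & $3^{28}\approx1653\cdot7^{12}$ \cite{ABPR} & $256\cdot7^{12}$ & Theorem~\ref{thm:low}\\
\hline
$39\le n\le47$ & larger than $3^n$ & $3^n$ & Theorem~\ref{thm:3n}\\
\hline
$48,49$ & $3^n$ \cite{ABPR} & $2.4\,n\log(64n)\,\gamma^n$ & Proposition~\ref{prop:oneround}\\
\hline
$n\ge50$ & $41\,n\log n\,\gamma^n$ \cite{Dav} & \begin{tabular}{@{}c@{}}$2.4\,n\log(64n)\,\gamma^n$\\ and $35\,n\,\gamma^n$\end{tabular} & \begin{tabular}{@{}c@{}}Proposition~\ref{prop:oneround},\\ Theorem~\ref{thm:main}\end{tabular}\\
\hline
\end{tabular}
\end{center}
\caption{New upper bounds on $\chi(\E^n)$}
\label{tbl:bounds}
\end{table}

Section~\ref{sec:prel} collects notation and tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:random}, Theorems~\ref{thm:3n} and~\ref{thm:low} in Section~\ref{sec:layers}, and Theorem~\ref{thm:tile} in Section~\ref{sec:lower}. We end with open questions in Section~\ref{sec:questions}.

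\section{Preliminaries}\label{sec:prel}

We write $\ball(x,r)$ and $\ball[x,r]$ for the open and the closed ball with center $x$ and radius $r$, and omit the center when it is the origin. The volume of $\ball(1)\subset\E^n$ is $\kappa_n$. Logarithms are natural.

\subsection{Lattices}
All facts in this subsection can be found in~\cite{CS}. Lattices have full rank unless stated otherwise. The \emph{covering radius} of a discrete set $\Gamma\subset\E^n$ is the least $R$ with $\Gamma+\ball[R]=\E^n$. The \emph{Voronoi cell} $V_c$ of $c\in\Gamma$ consists of the points at least as close to $c$ as to any other point of $\Gamma$. Thus $V_c\subset\ball[c,R]$, and
\begin{equation}\label{eqn:vor}
(t-c)\cdot u\le|u|^2/2\qquad\text{whenever } t\in V_c \text{ and } c+u\in\Gamma .
\end{equation}

By the Minkowski--Hlawka theorem, for all $n\ge2$ and $D>0$ there is a lattice $L_D\subset\E^n$ with $\det L_D=D^n\kappa_n$ and with no nonzero vector shorter than $D$.

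Let $\omega=e^{2\pi i/3}$. An \emph{Eisenstein lattice} is a lattice in $\mathbb{C}^{d/2}=\E^d$ which is invariant under multiplication by $\omega$. For complex numbers $\xi,\xi'$ we have $(\xi x)\cdot(\xi'x)=\operatorname{Re}(\xi\overline{\xi'})|x|^2$, and multiplication by $\xi$ has real determinant $|\xi|^d$. The lattices $A_2$, $D_4$, $E_8$ and the Leech lattice $\Lambda_{24}$ are Eisenstein.

If a lattice below is scaled so that its minimal vectors have squared length $b$, then its parameters are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $\Z$ & $A_2$ & $A_3^*$ & $D_4$ & $E_8$ & $\Lambda_{24}$\\
\hline
next squared lengths & $4b$ & $3b$ & $4b/3,\ 8b/3$ & $2b$ & $2b$ & $3b/2$\\
squared covering radius & $b/4$ & $b/3$ & $5b/12$ & $b/2$ & $b/2$ & $b/2$\\
\hline
\end{tabular}
\end{center}
The lattices $E_8$ and $\Lambda_{24}$ have $240$ and $196560$ minimal vectors. We realize $A_3^*$ as a multiple of the lattice of integer triples whose coordinates all have the same parity. The facets of the Voronoi cell come from the minimal vectors for $A_2$ and $D_4$, and from the vectors of squared length $b$ or $4b/3$ for $A_3^*$.

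\subsection{Tile colorings}
A \emph{tile coloring} of a set, with forbidden distance $\ell$, is a coloring together with a partition of each color into tiles, such that two points of the same color are at distance less than $\ell$ if they lie in one tile, and at distance greater than $\ell$ otherwise. We take $\ell=1$ unless another value is given. If a set is covered by $m$ sets, each having a tile coloring with one color, then it has a tile coloring with $m$ colors: assign each point to the first set containing it.

To be precise, $\chi_t(\E^n)$ is the least number of colors in a tile coloring of the complement of a null set in $\E^n$. It does not depend on $\ell$. Removing a null set does not change $\chi(\E^n)$ by~\cite[Proposition~4]{ABPR}, so
\[
\chi(\E^n)\le\chi_t(\E^n).
\]

\subsection{Self-similar coloring schemes}
For $\Gamma=\Lambda$ the following is the sublattice scheme of~\cite{Cou,ABPR}, with the sublattice $\Phi\Lambda$. The new point is that $\Gamma$ may be any union of cosets of $(\Phi-I)\Lambda$.

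\begin{proposition}\label{prop:scheme}
Let $\Lambda\subset\E^n$ be a lattice and let $\Phi$ be an invertible linear map with $\Phi\Lambda\subset\Lambda$. Suppose that $\Gamma\subset\Lambda$ has covering radius at most $R$ and that $\Gamma+(\Phi-I)\Lambda=\Gamma$.

\textup{(i)} If $c,c'\in\Gamma$ and $c'-c=\Phi u$ with $u\in\Lambda\setminus\{0\}$, then $c+u\in\Gamma$ and
\[
\dist(V_c,V_{c'})\ge(\Phi u\cdot u-|u|^2)/|u| .
\]

\textup{(ii)} If $\dist(V_c,V_{c'})\ge2R$ for all such $c,c'$, then $\chi_t(\E^n)\le|\det\Phi|$.
\end{proposition}

\begin{proof}
(i) Both $c+u=c'-(\Phi-I)u$ and $c'-u=c+(\Phi-I)u$ belong to $\Gamma$. By~\eqref{eqn:vor}, any $t\in V_c$ and $t'\in V_{c'}$ satisfy $(t'-t)\cdot u\ge\Phi u\cdot u-|u|^2$.

(ii) Color the interior of $V_c$ by the class of $c$ in $\Lambda/\Phi\Lambda$. This is a tile coloring of almost all of $\E^n$ with forbidden distance $2R$.
\end{proof}

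Taking $\Gamma=\Lambda$ and $\Phi=3I$ recovers~\cite[Proposition~6]{ABPR}: if a lattice in $\E^n$ has covering radius at most $2$ and no nonzero vector shorter than $2$, then $\chi(\E^n)\le3^n$.

\section{Random constructions}\label{sec:random}

For a set $Z$ invariant under a lattice $L$, we denote by $\|Z\|$ the number of its points modulo $L$.

\subsection{Trimmed balls}
The color classes come from the construction in~\cite{Dav}, where balls with random centers are trimmed until they are separated. We need it for balls of any diameter $s$, and we compute the volume of the relevant region more precisely. Put
\[
\rho(s):=\frac43\,\gamma^{-n}\min\Big\{s,\frac{2s}{1+s}\Big\}^n .
\]

\begin{lemma}\label{lem:trim}
Let $n\ge2$, $s>0$, $D\ge\max\{2,1+s\}$ and $L=L_D$. There are an $L$-invariant set $P$ and open convex sets $K_p\subset\ball(p,s/2)$, $p\in P$, with $K_{p+l}=K_p+l$ for $l\in L$, such that

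\textup{(i)} points of different sets $K_p$ are at distance greater than $1$;

\textup{(ii)} $\|P\|\,\kappa_n(s/2)^n/\det L\le\rho(s)$;

\textup{(iii)} the set $A=\bigcup_{p\in P}K_p$ has density at least $\rho(s)/e$.
\end{lemma}

\begin{proof}
Let $\xi$ be the first coordinate of a uniformly random point of $\ball(1)$, and let $a_n(s)$ be the mean of $(1+s\xi)_+^n$. We claim that
\begin{equation}\label{eqn:a}
a_n(s)\le a:=\frac34\Big(\frac\gamma2\Big)^n\max\Big\{1,\frac{1+s}2\Big\}^n .
\end{equation}
The variable $(1+\xi)/2$ has the beta distribution with both parameters $(n+1)/2$. Hence
\[
a_n(1)=\prod_{k=0}^{n-1}\frac{n+1+2k}{n+1+k},\qquad
\frac{a_{n+2}(1)}{a_n(1)}=\frac{3(3n+1)(3n+5)}{4(2n+1)(2n+3)}<\frac{27}{16}=\Big(\frac\gamma2\Big)^2 .
\]
The values $a_2(1)=5/4$ and $a_3(1)=8/5$ satisfy~\eqref{eqn:a}, so \eqref{eqn:a} holds for $s=1$ and all $n\ge2$. For $s\le1$ we have $a_n(s)\le a_n(1)$, since the odd moments of $\xi$ vanish. For $s\ge1$ we use $(1+s\xi)_+\le\frac{1+s}2(1+\xi)$. This proves the claim.

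Put $w=\det L/(\kappa_na)$ and $N=\lfloor w\rfloor$. Note that $w\ge1$ and $\rho(s)=(s/2)^n/a$. Let $P$ be the preimage in $\E^n$ of $N$ independent uniform points of $\E^n/L$. Then (ii) holds. Define
\[
K_p=\Big\{p+x:\ |x|<\frac s2,\ \ x\cdot\frac{q-p}{|q-p|}<\frac{|q-p|-1}2\ \text{ for all } q\in P\setminus\{p\}\Big\}.
\]
Only the finitely many $q$ with $|q-p|<1+s$ impose a restriction, so $K_p$ is open and convex. Projecting onto the line through $p$ and $q$ gives (i).

Fix $x\in\ball(s/2)$. The point $q=p+v$ removes $p+x$ from $K_p$ exactly when $|v|\le1+2x\cdot v/|v|$. No nonzero vector of $L$ has this property. In polar coordinates, the set of such $v$ has volume $\kappa_nh(x)$, where $h(x)$ is the mean of $(1+2x\cdot u)_+^n$ over unit vectors $u$. So $p+x\in K_p$ with probability at least $(1-\kappa_nh(x)/\det L)_+^{N-1}$. The mean of $h$ over $\ball(s/2)$ is $a_n(s)\le a$. By Jensen's inequality, the expected density of $A$ is at least
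\[
\frac{N\kappa_n(s/2)^n}{\det L}\Big(1-\frac1w\Big)^{N-1}=\rho(s)\,\frac Nw\Big(1-\frac1w\Big)^{N-1}\ge\rho(s)\Big(\frac N{N+1}\Big)^N\ge\frac{\rho(s)}e .
\]
Here we used that $z(1-z)^{N-1}$ increases on $[0,1/N]$ and that $N\le w<N+1$. Thus some choice of $P$ satisfies (iii).
\end{proof}

\subsection{Covering in one round}
The next bound is the argument of~\cite{Dav} with better constants. It is smaller than $35n\gamma^n$ for moderate $n$.

\begin{proposition}\label{prop:oneround}
$\chi_t(\E^n)\le2.4\,n\log(64n)\,\gamma^n$ for every $n\ge2$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:trim} with $D=2$ and $s=1-\frac1{8n}$, and put $\varepsilon=\frac1{32n}$. Take $m=\lfloor e\,n\log(64n)/\rho(s)\rfloor+1$ independent uniform translates of $A$ in $\E^n/L$. The expected uncovered volume is at most
\[
2^n\kappa_n\,e^{-m\rho(s)/e}<2^n\kappa_n(64n)^{-n}=\kappa_n\varepsilon^n .
\]
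So for some choice every open ball of radius $\varepsilon$ meets one of the translates. Then the corresponding translates of $A+\ball(\varepsilon)$ cover $\E^n$. Distances within a set $K_p+\ball(\varepsilon)$ are less than $s+2\varepsilon$, and distances between two such sets are greater than $1-2\varepsilon=s+2\varepsilon$. Hence $\chi_t(\E^n)\le m$. Since $s^n\ge7/8$, we have $m\le\frac{6e}7n\log(64n)\gamma^n+1\le2.4\,n\log(64n)\gamma^n$.
\end{proof}

\subsection{Covering in several rounds and proof of Theorem~\ref{thm:main}}
In this subsection
\[
n\ge200,\qquad L=L_3,\qquad \eta=\frac1{100\sqrt n}.
\]
We cover the space by balls of radius $\eta$ and color them in rounds. The scale $n^{-1/2}$ is familiar from Dumer's sphere coverings~\cite{Dum}, which gain a factor $2$ over Rogers' bound.

The lemma below describes one round and rests on two observations. First, $O(n)$ random convex sets containing the center of a ball of radius $\eta$ cover the whole ball, except with exponentially small probability. Second, in a ball of diameter slightly above one, only nearly antipodal pairs are at distance one, and a sparse set rarely contains such a pair.

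\begin{lemma}\label{lem:round}
Let $Z\subset\E^n$ be $L$-invariant with $\|Z\|<\infty$. Let $0\le\delta\le1/2$ and $s=\sqrt{1+\delta^2}$, and assume that
\[
\delta=0\qquad\text{or}\qquad\|Z\|(\delta+2\eta)^n\le1/200 .
\]
Then for every positive integer $m$ there is an $L$-invariant set $Z'\subset Z$ with
\[
\|Z'\|\le2^ne^{-\rho(s)m/5}\|Z\|,
\]
such that $(Z\setminus Z')+\ball[\eta]$ has a tile coloring with $m$ colors.
\end{lemma}

\begin{proof}
Take $P$ and $K_p$ from Lemma~\ref{lem:trim}, and write $\rho=\rho(s)$. We say that a translation $t$ \emph{serves} $z\in Z$ if $z\in t+K_p$ for some (necessarily unique) $p\in P$ and, in case $\delta>0$, also
\begin{equation}\label{eqn:serve}
\dist\big(2(t+p)-z,\,Z\big)>\delta+2\eta .
\end{equation}
We then write $K(t,z)=t+K_p$. Let $U(t)$ be the union of the sets $\ball[z,\eta]\cap K(t,z)$ over all $z$ served by $t$.

\emph{Step 1: $U(t)$ has a tile coloring with one color.} The tiles are the sets $U(t)\cap(t+K_p)$, and points of different tiles are at distance greater than $1$. Suppose that $x,x'$ lie in one tile and $|x-x'|\ge1$. With $c=t+p$, the parallelogram law gives
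\[
|2c-x-x'|^2=2|x-c|^2+2|x'-c|^2-|x-x'|^2<s^2-1=\delta^2 .
\]
This is impossible if $\delta=0$. If $\delta>0$, take $z,z'\in Z\cap(t+K_p)$, served by $t$, with $|x-z|\le\eta$ and $|x'-z'|\le\eta$. Then $|2c-z-z'|<\delta+2\eta$, contrary to~\eqref{eqn:serve}.

\emph{Step 2: two probabilities.} Fix $z\in Z$ and $y\in\ball(z,2\eta)$, and let $t$ be uniform in $\E^n/L$. Let $q_1$ be the probability that $t$ serves $z$. Let $q_2$ be the probability that $t$ serves $z$ and $y\notin K(t,z)$. We claim that
\begin{equation}\label{eqn:q}
q_1\ge0.36\,\rho,\qquad q_2\le0.016\,\rho .
\end{equation}

The probability that $z\in t+A$ is at least $\rho/e$. Let $\delta>0$, and let $C$ be the set of $c\in\ball(z,s/2)$ with $\dist(2c-z,Z)\le\delta+2\eta$. The set $2C-z$ lies in $\ball(z,s)$, which embeds in $\E^n/L$, and in $Z+\ball[\delta+2\eta]$. Therefore
\[
\vol C\le2^{-n}\|Z\|\kappa_n(\delta+2\eta)^n\le\kappa_n(s/2)^n/200 .
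\]
By Lemma~\ref{lem:trim}(ii), the probability that $t+P$ meets $C$ is at most $\|P\|\vol C/\det L\le\rho/200$. Hence $q_1\ge(1/e-1/200)\rho\ge0.36\rho$.

Next, consider the set of $x\in K_p$ with $x+y-z\notin K_p$. By convexity it meets every line parallel to $y-z$ in a set of length at most $2\eta$. Since $K_p\subset\ball(p,s/2)$, its volume is at most $2\eta\kappa_{n-1}(s/2)^{n-1}$. We have $\kappa_{n-1}/\kappa_n\le\sqrt{(n+1)/(2\pi)}\le0.4\sqrt n$ for $n\ge200$. So Lemma~\ref{lem:trim}(ii) gives
\[
q_2\le\frac{\|P\|}{\det L}\,2\eta\,\kappa_{n-1}(s/2)^{n-1}\le\rho\,\frac{4\eta}s\cdot0.4\sqrt n\le0.016\,\rho .
\]

\emph{Step 3: covering a small ball.} Let $t_1,\dots,t_m$ be independent and uniform in $\E^n/L$. For $z\in Z$ put $F_z=\sum_{i=1}^mF_{z,i}$, where
\[
F_{z,i}(y)=\begin{cases}
0,&\text{if $t_i$ does not serve $z$},\\
-1,&\text{if $t_i$ serves $z$ and } y\in K(t_i,z),\\
1,&\text{if $t_i$ serves $z$ and } y\notin K(t_i,z).
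\end{cases}
\]
Let $W_z$ be the mean of $4^{F_z}$ over $\ball(z,2\eta)$, and let $Z'=\{z\in Z:W_z\ge2^{-n}\}$. This set is $L$-invariant.

Suppose that some $x\in\ball[z,\eta]$ lies in none of the sets $U(t_i)$. Then each of the convex sets $K(t_i,z)$ misses $x$, so it misses at least half of $\ball(x,\eta)$. Thus the mean of $F_z$ over $\ball(x,\eta)$ is nonnegative, and by Jensen's inequality the mean of $4^{F_z}$ over this ball is at least $1$. As $\ball(x,\eta)\subset\ball(z,2\eta)$, we get $W_z\ge2^{-n}$. Consequently, the sets $U(t_1),\dots,U(t_m)$ cover $(Z\setminus Z')+\ball[\eta]$.

For fixed $y\in\ball(z,2\eta)$, independence and~\eqref{eqn:q} show that the expectation of $4^{F_z(y)}$ is
\[
\Big(1-\frac34q_1+\frac{15}4q_2\Big)^m\le(1-0.21\rho)^m\le e^{-\rho m/5}.
\]
So the expectation of $W_z$ is at most $e^{-\rho m/5}$. By Markov's inequality, $z\in Z'$ with probability at most $2^ne^{-\rho m/5}$. Hence some choice of $t_1,\dots,t_m$ gives the required bound on $\|Z'\|$.
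\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the bound for $\chi_t(\E^n)$. For $n<200$ it follows from Proposition~\ref{prop:oneround}, so let $n\ge200$.

Let $Z_0$ be the preimage of a maximal $\eta$-separated subset of $\E^n/L$. Then $Z_0+\ball[\eta]=\E^n$, and comparing volumes gives $\|Z_0\|\le(6/\eta)^n$. For $j\ge1$ put $\delta_j=2^{j+1}/\sqrt n$. Using new colors in each round, we construct sets $Z_0\supset Z_1\supset Z_2\supset\cdots$ such that $(Z_j\setminus Z_{j+1})+\ball[\eta]$ is colored in round $j$, and
\begin{equation}\label{eqn:inv}
\|Z_j\|\le(2\delta_j)^{-n}\qquad(j\ge1).
\end{equation}

In round $0$, apply Lemma~\ref{lem:round} to $Z_0$ with $\delta=0$ and $m_0=\lceil46n/\rho(1)\rceil$. It gives $Z_1$ with $\|Z_1\|\le(12e^{-9.2}/\eta)^n$. This implies~\eqref{eqn:inv} for $j=1$, because $24\delta_1/\eta=9600<e^{9.2}$.

Suppose that $j\ge1$, that~\eqref{eqn:inv} holds for $j$, and that $\delta_j\le1/2$. Then $\|Z_j\|(\delta_j+2\eta)^n\le0.51^n<1/200$. Apply Lemma~\ref{lem:round} to $Z_j$ with $\delta=\delta_j$, $s_j=\sqrt{1+\delta_j^2}$ and $m_j=\lceil7n/\rho(s_j)\rceil$. Since $e^{1.4}>4$, it gives $Z_{j+1}$ with $\|Z_{j+1}\|\le2^{-n}\|Z_j\|$, so~\eqref{eqn:inv} holds for $j+1$.

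After at most $n$ rounds we reach an index $j$ with $\delta_j>1/2$. Then $Z_j$ is empty by~\eqref{eqn:inv}, and all of $\E^n$ is colored.

It remains to count the colors. For $\delta_j\le1/2$ we have
\[
\frac{1+s_j}{2s_j}=1-\frac{\delta_j^2}{2s_j(1+s_j)}\le1-\frac{\delta_j^2}5,
\qquad\text{so}\qquad
\frac1{\rho(s_j)}\le\frac34\gamma^n\exp\Big(-\frac{4^{j+1}}5\Big).
\]
As $\sum_{j\ge1}\exp(-4^{j+1}/5)<0.05$, the total number of colors is at most
\[
\frac34(46+7\cdot0.05)\,n\gamma^n+n\le35\,n\gamma^n.\qedhere
\]
\end{proof}

\section{Constructions using layers}\label{sec:layers}

All point sets in this section have the form
\begin{equation}\label{eqn:stack}
\Gamma=\bigcup_{y\in M}g(y)\times\{y\}\subset\E^d\times\E^k,
\end{equation}
where $M\subset\E^k$ is a lattice and each $g(y)$ is a translate of one lattice $\Lambda_0\subset\E^d$. Passing first to the nearest layer and then to the nearest point in it, we see that the covering radii satisfy
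\begin{equation}\label{eqn:crude}
R(\Gamma)^2\le R(\Lambda_0)^2+R(M)^2 .
\end{equation}
We scale $E_8$ and $\Lambda_{24}$ so that their minimal vectors have length $2$. Their covering radius is then $\sqrt2$.

\subsection{Gluing the Leech lattice and proof of Theorem~\ref{thm:3n}}
The gluing used here follows the treatment of laminated lattices in dimensions up to $48$ in~\cite[Ch.~6]{CS}.

\begin{proof}[Proof of Theorem~\ref{thm:3n}]
The case $n\le38$ is~\cite[Theorem~2]{ABPR}.

For $n\ge48$, by Proposition~\ref{prop:oneround} it is enough to check that $2.4\,n\log(64n)\le(2/\sqrt3)^n$. For $n=48$ the left side is less than $926$ and the right side exceeds $996$. When $n$ increases by one, the left side grows by a factor of at most $(1+1/n)^2<2/\sqrt3$.

Now let $n=24+k$ with $15\le k\le23$. The Leech lattice contains a laminated lattice $\Lambda_k$ of rank $k$, whose covering radius in its span is at most $2$ by~\cite[Table~2]{ABPR}. The Leech lattice also has an orthogonal automorphism $J$ with $J^2=-I$, see~\cite{CS}. The map $\varphi=I+J$ multiplies lengths by $\sqrt2$. So $\Lambda^+=\varphi^{-1}\Lambda_{24}$ contains $\Lambda_{24}$, and its minimal squared length is $2$. Put $M=\varphi^{-1}\Lambda_k\subset\Lambda^+$ and
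\[
\Gamma=\{(x,y)\in\Lambda^+\times M:\ x-y\in\Lambda_{24}\}.
\]
This is a lattice in the $n$-dimensional space $\E^{24}\times\operatorname{span}M$.

Let $(x,y)\in\Gamma\setminus\{0\}$. If one of $x,y$ is zero, then the other lies in $\Lambda_{24}$. Otherwise both have squared length at least $2$. In either case $|(x,y)|\ge2$. By~\eqref{eqn:crude}, $R(\Gamma)^2\le2+4/2=4$. Proposition~\ref{prop:scheme} with $\Phi=3I$ gives $\chi(\E^n)\le3^n$.
\end{proof}

\subsection{Stacks of Eisenstein lattices}
Put $\alpha=3+\omega$ and $\theta=\alpha-1$, so that $|\alpha|^2=7$ and $|\theta|^2=3$. The multiplier $\alpha$ and the constant $\sqrt{7/3}$ below are from~\cite[Theorem~8 and Remark~9]{ABPR}. Laminating these colorings is an idea of~\cite{IG}, where the layers are stacked so as to form a lattice. We allow the shift $g(y)$ to be an arbitrary periodic function of $y$.

Define
\[
f(a,b,\mu)=\frac{(\frac32a+\mu b)^2}{a+b}.
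\]
Differentiation shows that $f$ is nondecreasing in each variable for $a\ge0$, $b>0$, $2\le\mu\le3$.

\begin{proposition}\label{prop:stack}
Let $\Lambda_0\subset\E^d$ be an Eisenstein lattice with minimal length $2$, and let $M\subset\E^k$ be a lattice. Let $T$ be a linear map with $TM\subset M$ such that $\mu(v):=(Tv\cdot v)/|v|^2-1\in[2,3]$ for all $v\ne0$. Let $g\colon M\to\theta^{-1}\Lambda_0/\Lambda_0$ be constant on the cosets of $(T-I)M$. Suppose that

\textup{(a)} the set $\Gamma$ in~\eqref{eqn:stack} has covering radius at most $R=\sqrt{7/3}$;

\textup{(b)} $f(|x|^2,|v|^2,\mu(v))\ge28/3$ for all $y\in M$, $v\in M\setminus\{0\}$ and $x\in g(y+v)-g(y)$.

\noindent Then $\chi_t(\E^{d+k})\le7^{d/2}|\det T|$.
\end{proposition}

\begin{proof}
We use Proposition~\ref{prop:scheme} with $\Lambda=\theta^{-1}\Lambda_0\times M$ and $\Phi(x,y)=(\alpha x,Ty)$. The set $\Gamma$ is invariant under $(\Phi-I)\Lambda=\Lambda_0\times(T-I)M$, and $|\det\Phi|=7^{d/2}|\det T|$.

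Let $c,c'\in\Gamma$ and $c'-c=\Phi u$, where $u=(x,v)\in\Lambda\setminus\{0\}$, and let $c$ lie in the layer over $y$. Since $c+u\in\Gamma$, we have $x\in g(y+v)-g(y)$. If $v\ne0$, then $\operatorname{Re}\alpha=5/2$, Proposition~\ref{prop:scheme}(i) and (b) give
\[
\dist(V_c,V_{c'})^2\ge f(|x|^2,|v|^2,\mu(v))\ge28/3=(2R)^2 .
\]

If $v=0$, then $x\in\Lambda_0\setminus\{0\}$. Put $\zeta=1+\omega=e^{\pi i/3}$. The set $\Gamma$ is invariant under translation by $\pm(x,0)$ and $\pm(\zeta x,0)$. Let $w=(4x+\zeta x,0)$, so that $|w|^2=21|x|^2$ and $(c'-c)\cdot w=12|x|^2$. By~\eqref{eqn:vor}, all $t\in V_c$ and $t'\in V_{c'}$ satisfy $(t-c)\cdot w\le\frac52|x|^2$ and $(t'-c')\cdot w\ge-\frac52|x|^2$. Hence $|t'-t|\ge7|x|^2/|w|=\sqrt{7/3}\,|x|\ge2R$.
\end{proof}

For $E_8$ the estimate~\eqref{eqn:crude} is too weak for our purposes. We improve it by showing that a point cannot be far from two different layers at once.

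\begin{lemma}\label{lem:pair}
Let $G,G'$ be distinct cosets of $E_8$ in $\theta^{-1}E_8$. Then $\dist(G,G')^2=4/3$, and
\[
\dist(x,G)^2+\dist(x,G')^2\le32/9\qquad\text{for all }x\in\E^8 .
\]
\end{lemma}

\begin{proof}
In this proof only, we divide all squared lengths by $2$. Then $E_8$ is the set of vectors in $\Z^8\cup(\Z+\frac12)^8$ with even coordinate sum, and the claimed constants become $2/3$ and $16/9$.

Two distinct minimal vectors that are congruent modulo $\theta E_8$ have inner product at most $-1$, so a class contains at most three of them. As there are $240$ minimal vectors and $80$ nonzero classes, every nonzero class contains one. Thus $G'=G+h$ with $|h|^2=2/3$. This proves the first claim. Moreover, $3h$ is a vector of $E_8$ of squared length $6$.

By symmetry we may assume that $\dist(x,G)^2>8/9$. The Delaunay cells of $E_8$ are simplices of squared circumradius $8/9$ and cross-polytopes of circumradius $1$. The cross-polytopes are all equivalent under automorphisms and translations of $E_8$, see~\cite[Chs.~4 and~21]{CS}. So $x$ lies in a cross-polytope. After an isometry we may assume that $\sum_i|x_i|\le1$, that $G$ is the set of vectors in $\Z^8\cup(\Z+\frac12)^8$ with odd coordinate sum, and still that $3h\in E_8$.

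Put $r=\max_i|x_i|$. Then $|x|^2\le\min\{r,8r^2\}$ and
\begin{equation}\label{eqn:d0}
8/9<\dist(x,G)^2\le1-2r+|x|^2 .
\end{equation}
The bound $|x|^2\le r$ gives $r<1/9$. The bound $|x|^2\le8r^2$ gives $(r-\frac1{12})(r-\frac16)>0$. Therefore $r<1/12$ and $|x|^2<1/18$.

Up to signs and the order of coordinates, $h$ is one of
\[
(\tfrac23,\tfrac13,\tfrac13,0,0,0,0,0),\qquad(\tfrac13,\tfrac13,\tfrac13,\tfrac13,\tfrac13,\tfrac13,0,0),\qquad(\tfrac12,\tfrac12,\tfrac16,\tfrac16,\tfrac16,\tfrac16,\tfrac16,\tfrac16).
\]
In the first case, subtracting a signed unit vector from $h$ gives a point of $G'$ of squared length $1/3$. So $\dist(x,G')^2\le(1/\sqrt3+1/\sqrt{18})^2<2/3$. Since $\dist(x,G)\le1$, we are done.

In the other two cases $G'$ contains two points $p\pm q$, where $p$ has six coordinates $\pm\frac16$, $q$ has the other two coordinates $\pm\frac12$, and all remaining coordinates of $p$ and $q$ are zero. Indeed, in the second case subtract from $h$ the two vectors of $G\cap\{\pm\frac12\}^8$ whose signs agree with those of $h$ on its support. In the third case subtract either of the two signed unit vectors matching a coordinate $\pm\frac12$ of $h$. Averaging over the two points gives
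\[
\dist(x,G')^2\le|x-p|^2+|q|^2\le|x|^2+2r+2/3 .
\]
Adding~\eqref{eqn:d0}, we obtain the bound $5/3+2|x|^2<16/9$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:low}}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
We apply Proposition~\ref{prop:stack} with $\Lambda_0=E_8$ for $n\le12$ and $\Lambda_0=\Lambda_{24}$ for $n\ge25$. The lattice $M$, its minimal squared length $b$ and the map $T$ are given in Table~\ref{tbl:data}, where
\[
T_*(y_1,y_2,y_3)=(4y_1,\ 3y_2+y_3,\ 3y_3-y_2).
\]
The map $T_*$ sends $A_3^*$ into itself, and $T_*y\cdot y=4y_1^2+3y_2^2+3y_3^2$. So for $T_*$ we have $2\le\mu\le3$, with $\mu=7/3$ on the minimal vectors. In the other rows $\mu$ is the constant $\operatorname{Re}T-1$.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|l|l|}
\hline
$n$ & $M$ & $b$ & $T$ & $\det T$ & triples $(|x|^2,|v|^2,\mu)$ & values of $f$\\
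\hline
$10$ & $A_2$ & $\frac53$ & $3$ & $9$ & $(\frac43,\frac53,2)$, $(0,5,2)$ & $\frac{256}{27}$, $20$\\
$11$ & $A_3^*$ & $\frac43$ & $T_*$ & $40$ & $(\frac43,\frac43,\frac73)$, $(\frac43,\frac{16}9,2)$, $(0,\frac{32}9,2)$ & $\frac{529}{54}$, $\frac{625}{63}$, $\frac{128}9$\\
$12$ & $D_4$ & $\frac{10}9$ & $4+\omega$ & $169$ & $(\frac43,\frac{10}9,\frac52)$, $(0,\frac{20}9,\frac52)$ & $\frac{1849}{198}$, $\frac{125}9$\\
\hline
$25$ & $\Z$ & $\frac43$ & $3$ & $3$ & $(2,\frac43,2)$, $(0,\frac{16}3,2)$ & $\frac{289}{30}$, $\frac{64}3$\\
$26$ & $A_2$ & $1$ & $4+\omega$ & $13$ & $(2,1,\frac52)$, $(0,3,\frac52)$ & $\frac{121}{12}$, $\frac{75}4$\\
$27$ & $A_3^*$ & $\frac45$ & $4$ & $64$ & $(2,\frac45,3)$, $(0,\frac{16}{15},3)$ & $\frac{729}{70}$, $\frac{48}5$\\
$28$ & $D_4$ & $\frac23$ & $4$ & $256$ & $(2,\frac23,3)$, $(0,\frac43,3)$ & $\frac{75}8$, $12$\\
\hline
\end{tabular}
\end{center}
\caption{The stacks. All listed values of $f$ exceed $28/3=1848/198$.}
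\label{tbl:data}
\end{table}

\emph{Dimensions $10$, $11$, $12$.} The group $M/(T-I)M$ has $4$, $15$ and $49$ elements respectively, while $\theta^{-1}E_8/E_8$ has $81$. Choose $g$ to be injective on $M/(T-I)M$. Since $\mu\ge2$, the map $T-I$ at least doubles lengths. So $g(y+v)\ne g(y)$ whenever $0<|v|^2\le16/9$, and then $|x|^2\ge4/3$ for all $x\in g(y+v)-g(y)$ by Lemma~\ref{lem:pair}. Hence every triple $(|x|^2,|v|^2,\mu(v))$ in condition (b) is coordinatewise at least one of the triples in its row of Table~\ref{tbl:data}. By the monotonicity of $f$, condition (b) holds.

We now check (a). In all three cases $R(M)^2=5/9$, and the facets of the Voronoi cell of $M$ come from vectors $v$ with $|v|^2\le16/9$. Write a given point as $(x,y+p)$, with $y\in M$ and $p$ in the Voronoi cell of $M$ at the origin. If $|p|^2\le1/3$, then its squared distance to the layer over $y$ is at most $2+1/3$.

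Otherwise write $p=\lambda p^*$, where $0<\lambda\le1$ and $p^*$ lies on the facet of some vector $v$. Then $2p^*\cdot v=|v|^2$ and $|p^*|^2\le5/9$, so $\lambda\ge\lambda^2>3/5$. It follows that
\[
|p|^2+|p-v|^2=2\lambda^2|p^*|^2+(1-\lambda)|v|^2\le\frac{10}9\lambda^2+\frac{16}9(1-\lambda)\le\frac{10}9 .
\]
Since $g(y)\ne g(y+v)$, Lemma~\ref{lem:pair} shows that the squared distances from our point to the layers over $y$ and $y+v$ add up to at most $32/9+10/9=14/3$. One of them is at most $7/3$, as required.

\emph{Dimensions $25$ to $28$.} Here $R(M)^2=1/3$, so (a) follows from~\eqref{eqn:crude}.

The nonzero vectors of $\theta^{-1}\Lambda_{24}$ with squared length less than $2$ are its $196560$ minimal vectors. Since $\omega-1=\omega\theta$, the vectors $x,\omega x,\omega^2x$ lie in the same coset of $\Lambda_{24}$. So each of the $3^{12}=531441$ cosets is at distance less than $\sqrt2$ from at most $65521$ cosets, itself included. As $8\cdot65521<531441$, we can greedily choose nine cosets at pairwise distances at least $\sqrt2$.

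Next we choose a sublattice $M'$ of index at most $9$ in $M$ which contains $(T-I)M$ and contains no minimal vector of $M$. For $n=25$ and $n=26$ take $M'=(T-I)M$, of index $2$ and $7$. For $n=27$ take the triples whose first integer coordinate is divisible by $3$. For $n=28$ take $M'=\theta M$.

Let $g$ map $M/M'$ injectively into the nine chosen cosets. Then $|x|^2\ge2$ for all $x\in g(y+v)-g(y)$ whenever $v$ is a minimal vector of $M$. Condition (b) again follows from Table~\ref{tbl:data} and the monotonicity of $f$.
\end{proof}

\section{Lower bounds for tile colorings}\label{sec:lower}

For $t=1/2$, when the enlarged tiles are disjoint, the argument below is the one that Keleti, Matolcsi, de Oliveira Filho and Ruzsa~\cite{KMOR} applied to sets with block structure. We enlarge the tiles further and bound their overlap.

\begin{proof}[Proof of Theorem~\ref{thm:tile}]
The upper bound was established in the proof of Theorem~\ref{thm:main}. Consider a tile coloring of almost all of $\E^n$ with $N$ colors, and replace the tiles by their closures. Each tile $Q$ has diameter at most $1$, and distinct tiles of the same color are at distance at least $1$. In particular, the family of tiles is locally finite.

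The isodiametric inequality gives $\vol Q\le2^{-n}\kappa_n$. So for $t>0$ the Brunn--Minkowski inequality yields
\[
\vol(Q+\ball(t))\ge\big((\vol Q)^{1/n}+t\kappa_n^{1/n}\big)^n\ge(1+2t)^n\vol Q .
\]
Suppose that no point lies in more than $k$ of the sets $Q+\ball(t)$ of one color. Summing over the tiles that meet $\ball(r)$, we get $(1+2t)^nr^n\le Nk(r+1+t)^n$. Letting $r\to\infty$ gives $N\ge(1+2t)^n/k$.

If a point, say the origin, lies in $j\ge2$ such sets, then there are $x_1,\dots,x_j\in\ball(t)$ at pairwise distances at least $1$. For $t=1$ these vectors are nonzero and their pairwise angles exceed $\pi/3$, so $j\le\tau_n$. For $t=1/\sqrt2$ their pairwise inner products are negative, so $j\le n+1$. These two values of $t$ give the two lower bounds.
\end{proof}

A sublattice coloring that avoids the distance $2R$, where $R$ is the covering radius, is a tile coloring. Indeed, the distances between the interiors of two distinct cells form an interval, and by central symmetry of the cells this interval contains values above $2R$. For such colorings and $n\ge20$, Theorem~\ref{thm:tile} improves Coulson's lower bound $2^{n+1}-1$ from~\cite{Cou}. This answers the corresponding part of~\cite[Open question~8]{ABPR}.

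\section{Open questions}\label{sec:questions}

\begin{openquestion}
Is there a constant $c<3\sqrt3/2$ such that $\chi(\E^n)\le c^n$ for all large $n$?
\end{openquestion}

By Theorem~\ref{thm:tile}, an affirmative answer requires either colorings that are not tile colorings or an exponential improvement of the lower bound on kissing numbers.

\begin{openquestion}
Does the inequality $\chi(\E^n)\ge(1+\sqrt2+o(1))^n$ hold for arbitrary colorings?
\end{openquestion}

\begin{openquestion}
Is $\chi(\E^n)=o(n\gamma^n)$?
\end{openquestion}

Almost all colors in the proof of Theorem~\ref{thm:main} are spent in round $0$, so an improvement along our lines has to change that round.

\begin{openquestion}
Is $\chi(\E^n)<3^n$ for every $n\ge2$?
\end{openquestion}

The smallest dimension in which we do not know this is $13$. Proposition~\ref{prop:scheme} admits many more non-lattice sets than we have used, and a computer search among them may be worthwhile.

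\end{document}
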